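# A Short Proof of the Mixed Operator Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the mixed-multiplicity formula of Kleiman and Thorup in its general form, an identity of twisted Segre classes on any Noetherian scheme of finite dimension. After one extra blowup, the formula holds because two divisors are disjoint. The only preparation is a lemma about local rings of dimension one. From the same lemma we also derive their additivity theorem, their positivity theorem, and their theorem on the Buchsbaum–Rim polynomial.

## 1. Introduction

Teissier's mixed multiplicities [10] give a binomial expansion for the multiplicity of a product of two primary ideals. Kleiman and Thorup announced an analogue in [8] for the multiplicities of Buchsbaum and Rim [2]. In [9] they proved it in a much stronger form, the *mixed operator formula*
$$s^n(Z_1+Z_2,\mathcal L_1\otimes\mathcal L_2)(\mathbf S)=\sum_{i+j=n}\binom ni\,s^{i,j}(Z_1,\mathcal L_1;Z_2,\mathcal L_2)(\mathbf S).$$
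Here $Z_1,Z_2$ are closed subschemes of a Noetherian scheme $X$, with ideals $\mathcal I_1,\mathcal I_2$. The $\mathcal L_k$ are invertible sheaves, $\mathbf S$ is a cycle, and the equation holds modulo rational equivalence on $Z_1+Z_2$. This is Theorem (5.5) of [9], and our purpose is to simplify its proof.

The difficulty is that the two sides are defined on different blowups of the affine line $\operatorname{Spec}\mathcal O_X[t]$. The left side uses the ideal $(\mathcal I_1\mathcal I_2,t)$, and the right side uses $(\mathcal I_1,t)(\mathcal I_2,t)$. The earlier treatments [9], [4] determine the fiber over $t=0$ by computing in Rees algebras, and then transfer the classes to a blowup of $X$. We compare the two definitions directly, using the identity
$$(\mathcal I_1\mathcal I_2,t)=(\mathcal I_1,t)(\mathcal I_2,t)+(t).$$
Once these ideals are all invertible, the identity says that two divisors are disjoint. Since the divisor of $t$ is rationally trivial, the formula follows.

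Section 2 contains the definitions and the whole proof. The remaining sections prove the other principal theorems of [9], under their original hypotheses: additivity in Section 3, positivity in Section 4, and the theorem on the Buchsbaum–Rim polynomial in Section 5. No result of [9] is used. Comparisons and credits are collected in (2.5), (4.5) and (5.3).

## 2. Mixed Segre operators

**(2.1) Setup.** Schemes are Noetherian of finite dimension, and divisors are Cartier. Cycles are graded by Krull dimension. We write $\mathrm{CH}(Y)$ for cycles modulo rational equivalence, and $[\;\cdot\;]_r$ for the $r$-dimensional part of a fundamental cycle. For a divisor $D$ on an integral scheme of dimension $d$, we abbreviate $[D]_{d-1}$ to $[D]$. We use two groups of standard facts.

(a) *Dimension* [6, §5.6], [8, (3.2)]. If $Y'\to Y$ is a proper surjection of integral schemes, then $\dim Y'-\dim Y$ is the dimension of the generic fiber. If the map is birational and $y'\mapsto y$, then
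$$\dim\mathcal O_{y'}+\operatorname{trdeg}k(y')/k(y)\le\dim\mathcal O_y.$$

(b) *Intersection with divisors* ([5, Chs. 1–2], extended to Noetherian schemes in [11]). Proper maps push classes forward. An invertible sheaf gives an operator $c_1$, additive in the sheaf. An effective divisor $D$ on $Y$ gives a map $\mathrm{CH}_k(C)\to\mathrm{CH}_{k-1}(D\cap C)$ for each closed $C\subseteq Y$. This map is additive in $D$, sends $[N]$ to $[D\cap N]$ if $N$ is integral and not contained in $D$, and becomes $c_1\mathcal O(D)$ when pushed into $\mathrm{CH}(C)$. These operators commute with one another and satisfy the projection formula.

Fix a scheme $X$, closed subschemes $Z_1,Z_2$ with ideals $\mathcal I_1,\mathcal I_2$, and invertible sheaves $\mathcal L_1,\mathcal L_2$. Put $\ell_k:=c_1(\mathcal L_k)$, and let $Z:=Z_1+Z_2$ be the subscheme defined by $\mathcal I_1\mathcal I_2$. On $\widehat X:=\operatorname{Spec}\mathcal O_X[t]$, put $\mathcal K_k:=(\mathcal I_k,t)$ and $\mathcal K:=(\mathcal I_1\mathcal I_2,t)$. Then
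$$\mathcal K=\mathcal K_1\mathcal K_2+(t).\tag{2.1.1}$$
Divisors and Chern classes keep their names when pulled back.

**(2.2)** (*The operators*). Suppose first that $X$ is integral of dimension $r$. Let $\widehat B$ be the blowup of $\widehat X$ along $\mathcal K_1\mathcal K_2$. It is integral of dimension $r+1$. On it, $\mathcal K_k$ defines a divisor $E_k$, the function $t$ defines a divisor $T$, and $\mathcal K$ defines a subscheme $P$, which need not be a divisor. With $p\colon P\to Z$ the projection, put
$$s^{i,j}(Z_1,\mathcal L_1;Z_2,\mathcal L_2)[X]:=p_*(\ell_1-E_1)^i(\ell_2-E_2)^j[P]_r .$$
For any $X$, apply this definition to each integral closed subscheme $S$, with the restricted data. Push the result into $\mathrm{CH}(Z)$, and extend linearly to cycles $\mathbf S$. We abbreviate the resulting operator to $s^{i,j}$.

The pure operator is $s^n(Z,\mathcal L):=s^{n,0}(Z,\mathcal L;\emptyset,\mathcal O_X)$. It is thus computed on the exceptional divisor of the blowup along $\mathcal K$. These are the definitions [9, (4.4.1), (5.4.1)], where $c_1\mathcal O(-E_k)$ is written $\hat h_k$.

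**(2.3) Lemma.** *Let $X$ be integral, and let $y\in P$ be a point whose local ring $\mathcal O_y$ on $\widehat B$ has dimension one. Then $t$ generates $\mathcal K_1\mathcal O_y$ or $\mathcal K_2\mathcal O_y$. In particular, $t$ generates $\mathcal K\mathcal O_y$.*

**Proof.** We may take $X=\operatorname{Spec}A$. Let $\Bbbk$ be the fraction field of $A$, and $I_k$ the ideal of $Z_k$. An invertible ideal of a local ring is generated by some member of any generating set. So, if the first assertion fails, then for each $k$ a nonzero $a_k\in I_k$ generates $\mathcal K_k\mathcal O_y$, and $t/a_k$ vanishes at $y$. Thus $y$ is a prime of the chart on which $a_1a_2$ generates $\mathcal K_1\mathcal K_2$, namely
$$C:=A[I_1/a_1,\,I_2/a_2][t/a_1,\,t/a_2]\subseteq\Bbbk[t].$$
Setting $t=0$ gives a map $C\to\Bbbk$. Its kernel $\mathfrak p$ is a nonzero prime, generated by $t/a_1$ and $t/a_2$. Hence $\mathfrak p\subseteq y$. Also $a_1a_2\in y$ because $y\in P$, whereas $a_1a_2\notin\mathfrak p$. So $\dim\mathcal O_y\ge2$, a contradiction. The second assertion follows by (2.1.1). ∎

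Since $\dim\widehat B=r+1$, the lemma applies at the generic point of each $r$-dimensional component of $P$.

**(2.4) Theorem** (Mixed operator formula). *For every cycle $\mathbf S$ and every $n\ge0$,*
$$s^n(Z,\mathcal L_1\otimes\mathcal L_2)(\mathbf S)=\sum_{i+j=n}\binom ni s^{i,j}(\mathbf S)\quad\text{in }\mathrm{CH}(Z).\tag{2.4.1}$$

**Proof.** By the definitions, we may assume that $X$ is integral of dimension $r$ and that $\mathbf S=[X]$. Let $V$ be the blowup of $\widehat B$ along $P$. Its exceptional divisor $E$ has ideal $\mathcal K\mathcal O_V$.

By (2.3), the map $V\to\widehat B$ is an isomorphism near the generic point of each $r$-dimensional component of $P$. So $[E]$ pushes forward to $[P]_r$. Also, $V$ maps properly and birationally onto the blowup of $\widehat X$ along $\mathcal K$, and $E$ is the pullback of the exceptional divisor there. So $[E]$ pushes forward to the cycle of that divisor too. Put $\ell:=\ell_1+\ell_2$. By the projection formula and the binomial theorem, the two sides of (2.4.1) are the images of
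$$(\ell-E)^n[E]\qquad\text{and}\qquad(\ell-E_1-E_2)^n[E].$$
It therefore suffices to show that $F:=E_1+E_2-E$ annihilates $[E]$ in $\mathrm{CH}(E)$.

Pull (2.1.1) back to $V$ and divide by the invertible ideal $\mathcal K\mathcal O_V$:
$$\mathcal O_V=\mathcal O_V(-F)+\mathcal O_V(-(T-E)).$$
Thus $F$ and $T-E$ are effective and disjoint. Moreover $[T]=0$ in $\mathrm{CH}(V)$, as $T$ is the divisor of $t$. Hence
$$F\cdot[E]=F\cdot[T]=0\quad\text{in }\mathrm{CH}(F).$$
As sets, $F\subseteq E_1\cup E_2=E$. So this relation holds in $\mathrm{CH}(E)$ as well. ∎

**(2.5)** (*Relation to earlier work*). In [9], each side of (2.4.1) is rewritten on the blowup of $X$ along $Z$. In the numbering of that paper, the mixed side requires the module transforms of (2.2)–(2.4), the filtration inclusions (2.7.3), the exact sequence (2.9), and the key relations (5.3). The pure side requires (2.6), (3.7), (4.3), and the blowup formula (4.5.1).

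Cid-Ruiz [4, §3] gives a more compact treatment of untwisted classes over a field, and obtains a mixed formula for Segre zeta functions. He too decomposes $[T]$ by means of an inclusion between products of powers of the $\mathcal K_k$, and then derives a blowup formula.

The proof above needs no filtration, no blowup formula, and no identification of the divisor $T-E$. It also treats components of $\mathbf S$ inside and outside $Z$ alike. Passing to a common blowup is a standard device, as in [5, Prop. 4.2]. It is combined with the triviality of $[T]$ in the proof of [9, (4.6)], and a common model of two deformations appears for another purpose in [12, Prop. 4.9]. What we add is the argument for (2.3) and the use of (2.1.1) as a disjointness statement. Both work unchanged for any finite number of subschemes.

The numerical formula can also be read off a Hilbert polynomial by equating two variables; see for example [7]. That argument gives only degrees, and does not prove (2.4.1).

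## 3. Additivity

**(3.1) Setup.** Let $S\subseteq X$ be an integral closed subscheme of dimension $r$. If $S\not\subseteq Z$, a *model* of $S$ is a proper birational map $\pi\colon Y\to S$, with $Y$ integral, such that each $D_k:=\pi^{-1}Z_k$ is a divisor. The blowup of $S$ along $Z\cap S$ is one. Put $m_k:=\ell_k-D_k$ and
$$\Phi^{i,j}:=\ell_1^i\ell_2^j-m_1^im_2^j.$$
After expansion, each monomial of $\Phi^{i,j}$ contains $D_1$ or $D_2$. So $\Phi^{i,j}$ defines a map $\mathrm{CH}(Y)\to\mathrm{CH}(\pi^{-1}Z)$.

**(3.2) Proposition** (Blowup formula). *If $S\subseteq Z$, then $s^{i,j}[S]=\ell_1^i\ell_2^j[S]$. Otherwise, for every model,*
$$s^{i,j}[S]=\pi_*\Phi^{i,j}[Y].$$

**Proof.** We may take $X=S$. Let $Y_0$ be the closure of $S-Z$ in $T\subseteq\widehat B$. Off the preimage of $Z$, the scheme $T$ is $S-Z$. So (2.3) gives $[T]=[P]_r+[Y_0]$. Form $\Phi^{i,j}$ with $E_k$ in place of $D_k$. It annihilates $[T]$, because $E_k\cdot[T]=0$ in $\mathrm{CH}(E_k)$. Hence, in $\mathrm{CH}(P)$,
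$$(\ell_1-E_1)^i(\ell_2-E_2)^j[P]_r=\ell_1^i\ell_2^j[P]_r+\Phi^{i,j}[Y_0].$$
If $S\subseteq Z$, then $Y_0$ is empty and $p_*[P]_r=p_*[T]=[S]$. Otherwise $p_*[P]_r=0$ for reasons of dimension, and we obtain the formula for the model $Y_0$. Any two models are dominated by a third, so the projection formula gives it for all models. ∎

**(3.3) Theorem** (Additivity). *Let $Z\subseteq W$ be any closed subschemes of $X$, and $\mathcal L$ an invertible sheaf. Let $b\colon B\to X$ be the blowup along $Z$, with exceptional divisor $D$, and define $R$ by $b^{-1}W=D+R$. Let $\mathbf S'$ be the proper transform of a cycle $\mathbf S$, the components in $Z$ being discarded. Then, in $\mathrm{CH}(W)$,*
$$s^n(W,\mathcal L)(\mathbf S)=s^n(Z,\mathcal L)(\mathbf S)+b_*s^n(R,\mathcal L(-D))(\mathbf S').$$

**Proof.** Take $\mathbf S=[S]$ with $S$ integral. Let $S'$ be its proper transform, and put $\ell:=c_1(\mathcal L)$. We evaluate all three terms by (3.2).

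If $S\subseteq Z$, both sides equal $\ell^n[S]$. If $S\subseteq W$ but $S\not\subseteq Z$, then $S'\subseteq R$, and the right side is
$$b_*\bigl(\ell^n-(\ell-D)^n\bigr)[S']+b_*(\ell-D)^n[S']=\ell^n[S].$$
If $S\not\subseteq W$, blow up $S'$ along $R\cap S'$. Then $Z$, $R$ and $W$ pull back to divisors $D$, $D'$ and $D+D'$. The assertion now follows from the identity
$$\ell^n-(\ell-D-D')^n=\bigl(\ell^n-(\ell-D)^n\bigr)+\bigl((\ell-D)^n-(\ell-D-D')^n\bigr).\qquad∎$$

## 4. Positivity

**(4.1) Setup.** We follow the terminology of [9]. For a class $\mathbf s$, write $\mathbf s\succcurlyeq0$ if some positive multiple is represented by an effective cycle. Write $\mathbf s\succ0$ if that cycle can be chosen nonzero. For an invertible sheaf $\mathcal N$, write $\mathcal N\succcurlyeq0$ if $c_1(\mathcal N)$ preserves the relation $\succcurlyeq0$. Write $\mathcal N\succ0$ if it preserves $\succ0$ on classes of positive dimension. If $\mathcal N\succ0$, or if $\mathcal N$ is globally generated, then $\mathcal N\succcurlyeq0$.

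Let $S\subseteq X$ be a reduced closed subscheme of dimension $r$. Blow up $\widehat S$ along $Z\cap S$, placed in the zero section. The images in $X$ of the $r$-dimensional components of the exceptional divisor are the sets *distinguished* by $(Z,S)$. For a cycle, take $S$ to be its support.

When $S$ is integral, call an irreducible closed subset $W$ *well placed* if $\dim W+\operatorname{cod}(W,S)=r$. Equivalently, $W$ belongs to a chain of irreducible closed subsets of length $r$. Splicing chains shows that this relation is transitive.

Let $b_1\colon B_1\to X$ be the blowup along $Z_1$, and put $\mathcal L_1(1):=b_1^*\mathcal L_1\otimes\mathcal O_{B_1}(1)$. In (4.3) and (4.4), assume the following:

- $\mathcal L_1|Z\succ0$ and $\mathcal L_1(1)|b_1^{-1}Z\succcurlyeq0$.
- $\mathcal L_2|Z\succcurlyeq0$, and global sections generate $\mathcal I_2\mathcal L_2$ at every point of $Z$.

**(4.2) Lemma.** *Let $Z$ be any closed subscheme, $S$ an integral one of dimension $r$, and $W\subseteq Z\cap S$ an irreducible closed set. If $W$ is distinguished by $(Z,S)$, then it is well placed in $S$. Moreover, suppose $S\not\subseteq Z$, and let $C$ be the exceptional divisor of the blowup $B$ of $S$ along $Z\cap S$.*

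(1) *The set $W$ is distinguished if and only if it is the image of an $(r-1)$-dimensional component of $C$.*

(2) *If $W$ is well placed, then it lies in such an image.*

**Proof.** If $S\subseteq Z$, then only $S$ is distinguished. So assume $S\not\subseteq Z$.

Over the generic point of $W$, the fiber of $C$ is $\operatorname{Proj}\Lambda$, where $\Lambda$ is the fiber of the associated graded algebra. The corresponding fiber for $\widehat S$ is $\operatorname{Proj}\Lambda[u]$, with $u$ an indeterminate, so its dimension is greater by one. Now (1) follows from (2.1)(a). For the first assertion, apply the inequality in (2.1)(a) at the generic point of the component given by (1). It yields $1+(r-1-\dim W)\le\operatorname{cod}(W,S)$.

For (2), take a chain of length $r$ through $W$. As $B\to S$ is closed and surjective, we can lift the chain to $B$, starting from the top. So $W$ is the image of a set $W'\subseteq C$ that is well placed in $B$. Krull's principal ideal theorem gives $\operatorname{cod}(W',C)=\operatorname{cod}(W',B)-1$. Hence $W'$ lies in a component of $C$ of dimension $r-1$. ∎

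**(4.3) Proposition.** *If $\mathbf S$ is effective, then $s^{i,j}(\mathbf S)\succcurlyeq0$ for all $i,j\ge0$.*

**Proof.** Take $\mathbf S=[S]$ with $S$ integral. If $S\subseteq Z$, apply (3.2). Otherwise, choose a model and write $\Phi^{i,j}=(\ell_1^i-m_1^i)m_2^j+\ell_1^i(\ell_2^j-m_2^j)$. Then
$$s^{i,j}[S]=\sum_{a=0}^{i-1}\ell_1^{i-1-a}\pi_*m_1^am_2^j[D_1]+\sum_{c=0}^{j-1}\ell_1^i\ell_2^{j-1-c}\pi_*m_2^c[D_2].\tag{4.3.1}$$
In each term, first apply the factors $m_2$ on $\pi^{-1}Z$, where $\mathcal L_2(-D_2)$ is globally generated. Next push forward to $b_1^{-1}Z$ and apply the factors $m_1$. Finally push forward to $Z$ and apply the factors $\ell_k$. Every step preserves nonnegativity. ∎

**(4.4) Theorem.** *Let $\mathbf S$ be a nonzero effective $r$-cycle. Suppose that $(Z_2,\mathbf S)$ distinguishes $W_2$ and that $(Z_1,W_2)$ distinguishes $W_1$, and put $t_k:=r-\dim W_k$. If $t_1\le i+j\le r$ and $j\le t_2$, then $s^{i,j}(\mathbf S)\succ0$.*

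**Proof.** Some component $S$ of $\mathbf S$ has $W_2$ as a distinguished set. By (4.3), we may assume $\mathbf S=[S]$. When $S\not\subseteq Z$, let $\pi\colon Y\to S$ be the blowup along $Z\cap S$. We use induction on $j$.

Let $j=0$. If $S\subseteq Z$, the class is $\ell_1^i[S]\succ0$. Otherwise, let $C\subseteq B_1$ be the exceptional divisor of the blowup of $S$ along $Z_1\cap S$. By (4.2) and transitivity, $W_1$ is well placed in $S$. So it lies in the image $W$ of an $(r-1)$-dimensional component $\Gamma$ of $C$. Put $a:=r-1-\dim W$, so that $0\le a<t_1\le i$.

The term of (4.3.1) with index $a$ is $\ell_1^{i-1-a}b_{1*}m_1^a[C]$, and each component of $C$ contributes nonnegatively to it. Now $b_{1*}m_1^a[\Gamma]=e[W]$, where $e>0$ is the degree of the generic fiber of $\Gamma\to W$. Since $i-1-a\le\dim W$, the term is positive. All other terms are nonnegative, so the case $j=0$ holds.

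Let $j>0$. Then $W_2\ne S$, so $S\not\subseteq Z_2$. Let $b\colon B\to S$ be the blowup along $Z_2\cap S$, and now let $C$ be its exceptional divisor. Global sections generate $\mathcal N:=\mathcal L_2(-C)$ along $b^{-1}Z$. Consider the generic points of $C$ and, if $S\not\subseteq Z$, the images in $B$ of the generic points of $\pi^{-1}Z$. By homogeneous prime avoidance in $\bigoplus_nH^0(B,\mathcal N^{\otimes n})$, some $\mathcal N^{\otimes n}$ with $n>0$ has a section vanishing at none of these points. Let $\Theta$ be its divisor. We claim that
$$n\,s^{i,j}[S]=n\,\ell_1^i\ell_2^{j-1}b_*[C]+s^{i,j-1}(b_*[\Theta]).\tag{4.4.1}$$

If $S\subseteq Z$, this follows from (3.2) and the relation $n\ell_2[B]=n[C]+[\Theta]$. Otherwise, apply the identity
$$\Phi^{i,j}=\ell_1^i\ell_2^{j-1}D_2+\Phi^{i,j-1}m_2$$
to $n[Y]$. The class $nm_2[Y]$ is represented by the pullback of $\Theta$. No $(r-1)$-dimensional component of that pullback lies in $\pi^{-1}Z$, so each is a model of its image. Hence (3.2) gives (4.4.1).

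Both terms on the right of (4.4.1) are nonnegative. By (4.2)(1), an $(r-1)$-dimensional component $\Gamma$ of $C$ maps onto $W_2$. If $t_2=1$, then $j=1$ and $b_*[C]$ is a nonzero effective cycle of dimension $r-1\ge i$. So the first term is positive.

Suppose $t_2\ge2$. The generic fiber of $\Gamma\to W_2$ is projective of dimension $t_2-1$, and $\mathcal N$ is ample on it. So $\Theta$ meets it in dimension $t_2-2$. Thus $\Gamma\cap\Theta$ contains an irreducible closed set $\Gamma'$ of dimension $r-2$ that maps onto $W_2$. Since $\Gamma'\subsetneq\Gamma\subsetneq B$, Krull's theorem shows that $\Gamma'$ is not a component of $\Theta$. So it lies in a component $\Theta'$ of dimension $r-1$, and $\Theta'\not\subseteq C$ by the choice of $\Theta$.

Therefore $S':=b(\Theta')$ is a component of $b_*[\Theta]$, and $\Theta'$ is its blowup along $Z_2\cap S'$. By (4.2)(1), the pair $(Z_2,S')$ distinguishes $W_2$. Replacing $S$ by $S'$ lowers each of $r,t_1,t_2$ by one. By induction $s^{i,j-1}[S']\succ0$, so the second term of (4.4.1) is positive. ∎

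**(4.5)** (*Relation to earlier work*). Theorems (3.3) and (4.4) are [9, (4.6), (7.7)]. Proposition (3.2) is a form of [9, (4.5.3), (5.4.4)] and of the blowup formula in [4, §3]. Once (2.3) has supplied the decomposition of $[T]$, its proof follows theirs. Allowing arbitrary models reduces additivity to a polynomial identity. Compare the residual formula [5, Prop. 9.2], from which Aluffi [1] derives the divisorial case for varieties.

The induction by hypersurface sections in (4.4) is due to Kleiman and Thorup. The saving there is that the one identity behind (4.4.1) replaces their expansion formula (5.6.1) and their calculus of pseudo-divisors.

## 5. Buchsbaum–Rim polynomials

**(5.1) Setup.** Let $A$ be a Noetherian local ring, $G$ a graded $A$-algebra with finitely many generators, all of degree one, and $X:=\operatorname{Proj}G$. Let $Z_k$ be defined by an $A$-submodule $H_k\subseteq G_{d_k}$, where $d_k\ge0$, and take $\mathcal L_k:=\mathcal O_X(d_k)$. Let $M$ be a finitely generated graded $G$-module. Assume that its sheaf $\mathcal M$ has dimension at most $r$, and that $Z\cap\operatorname{Supp}\mathcal M$ lies in the closed fiber. For $i+j+k=r$, the *mixed Buchsbaum–Rim multiplicities* are the degrees
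$$e^{i,j,k}:=\int c_1\mathcal O_X(1)^k\,s^{i,j}([\mathcal M]_r),$$
computed on $Z\cap\operatorname{Supp}\mathcal M$. Taking degrees in (2.4.1) gives the mixed-multiplicity formula for these numbers.

We use the classical theorem on multigraded Hilbert polynomials [8, (4.2), (4.3)]. Let $Q$ be a finitely generated graded module over a standard trigraded $A$-algebra. Let $\mathcal Q$ be its sheaf on the associated multiprojective scheme, and $h_1,h_2,h_3$ the tautological classes. Suppose the support of $\mathcal Q$ lies in the closed fiber and has dimension at most $r$. Then, for $p,q,n\gg0$, the length of $Q_{p,q,n}$ is a polynomial of degree at most $r$, whose part of degree $r$ is
$$\frac1{r!}\int(ph_1+qh_2+nh_3)^r[\mathcal Q]_r.\tag{5.1.1}$$

**(5.2) Theorem.** *For $p,q,n\gg0$, the function*
$$\lambda(p,q,n):=\operatorname{length}\bigl(M_{d_1p+d_2q+n}/H_1^pH_2^qM_n\bigr)$$
*is a polynomial of degree at most $r$, whose part of degree $r$ is*
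$$\sum_{i+j+k=r}e^{i,j,k}\,\frac{p^iq^jn^k}{i!\,j!\,k!}.$$

**Proof.** Put $J_k:=H_k+tG_{d_k}$. Define a trigraded $A[t]$-algebra $\widehat G$ and a finitely generated $\widehat G$-module $N$ by
$$\widehat G_{p,q,n}:=J_1^pJ_2^qG_n[t],\qquad N_{p,q,n}:=J_1^pJ_2^qM_n[t].$$
The scheme of $\widehat G$ is the blowup $\widehat B$ of $\widehat X$ along $\mathcal K_1\mathcal K_2$. Its tautological classes are $\ell_1-E_1$, $\ell_2-E_2$ and $c_1\mathcal O_X(1)$.

Both $\widehat G$ and $N$ are also graded by the exponent of $t$. Let $Q$ be the submodule of $N/tN$ on which this exponent is positive. Write $N_{p,q,n}=\bigoplus_\nu F_\nu t^\nu$. For $n\gg0$, the $F_\nu$ increase from $F_0=H_1^pH_2^qM_n$ to $M_{d_1p+d_2q+n}$. So $Q_{p,q,n}=\bigoplus_{\nu>0}F_\nu/F_{\nu-1}$ has length $\lambda(p,q,n)$.

Let $G$ act through the degrees $(0,0,*)$. Then $Q_{p,q,n}$ is annihilated by $\operatorname{Ann}M$. It is also annihilated by $H_1^pH_2^q$, which carries each $F_\nu$ into the $F_0$ of the resulting degree. Hence the sheaf $\mathcal Q$ is supported over $Z\cap\operatorname{Supp}\mathcal M$.

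Write $[\mathcal M]_r=\sum n_S[S]$. Let $\widehat B_S\subseteq\widehat B$ and $P_S$ be the schemes attached to $S$ in (2.2). By (5.1.1) and the projection formula, it remains to prove that
$$\dim\mathcal Q\le r\qquad\text{and}\qquad[\mathcal Q]_r=\sum n_S[P_S]_r.\tag{5.2.1}$$

The sheaf $\mathcal N$ of $N$ has no $t$-torsion, and where $t$ is invertible it is the pullback of $\mathcal M$. So $\dim\mathcal N\le r+1$ and $[\mathcal N]_{r+1}=\sum n_S[\widehat B_S]$. Hence $\mathcal N/t\mathcal N$ and its subsheaf $\mathcal Q$ have dimension at most $r$. The length formula for a nonzerodivisor in dimension one [5, Lemma A.2.7] gives
$$[\mathcal N/t\mathcal N]_r=\sum n_S[T\cap\widehat B_S].$$
By (2.3), the part of this cycle over $Z$ is $\sum n_S[P_S]_r$, and at each of its generic points $t$ generates $\mathcal K_1$ or $\mathcal K_2$. The quotient of $N/tN$ by $Q$ is annihilated by $tG_{d_k}\subseteq J_k$ for each $k$. So its sheaf vanishes wherever $t$ generates $\mathcal K_k$. Thus $\mathcal Q=\mathcal N/t\mathcal N$ at all those generic points, and (5.2.1) follows. ∎

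**(5.3)** (*Relation to earlier work*). Theorem (5.2) is [9, (8.4)]; the case $d_2=0$, $H_2=G_0$ is [9, (8.2)]. The Rees module $N$ and the appeal to (5.1.1) come from that paper, and both reappear in the multigraded extension [3, §2]. Those proofs reduce $N$ modulo $(H_1H_2,t)$, and then need an inclusion between the filtration steps to compute the length. Reducing only modulo $t$ and discarding the constant term gives $\lambda$ directly.
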